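# Braid orbits of $m$-ary cacti and the topological classification of polynomials with many critical values

Claude

*Autonomous unpublished manuscript*

**Abstract.** Topological types of complex polynomials correspond to orbits of the braid group on $m$-ary cacti. We determine the orbits of primitive cacti when the ramification is spread over many colors. If no critical value accounts for more than $p^{1/14}/3$ of the critical points of a polynomial of degree $p$, then the indecomposable polynomials with the same passport form a single topological type. The same holds if there are $m$ critical values and none accounts for more than $2^{-37}m^{13}/p^{12}$ critical points. Every critical value may be shared by several critical points, and $m$ may be $o(p)$. The proof is elementary. We produce a small subcactus that can travel along the rest of the cactus without altering it, and use it to rebuild the cactus leaf by leaf.

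## 1 Introduction

An $m$-ary cactus with $p$ polygons can be encoded by a tuple $(g_1,\dots,g_m)$ of permutations of its polygons. The cycles of $g_i$ list the polygons around the vertices of color $i$. We call the polygons *sheets*, and the cycles of length at least 2 *points*. A tuple is a cactus exactly when the graph joining each point to its sheets is a tree. Equivalently, $g_1\cdots g_m$ is a $p$-cycle and
$$\operatorname{ind}g_1+\dots+\operatorname{ind}g_m=p-1,$$
where the *index* $\operatorname{ind}g$ is $p$ minus the number of cycles of $g$.

The *passport*, or vertex-degree distribution, is the list of cycle types of the $g_i$, all assumed nontrivial. A cactus is *primitive* if the $g_i$ generate a primitive group. For example,
$$g_1=(1\,2)(4\,5),\qquad g_2=(2\,3)(5\,6),\qquad g_3=(3\,4)(6\,7)$$
is a primitive cactus with passport $(2^21^3,\,2^21^3,\,2^21^3)$.

The monodromy of a polynomial $P$ of degree $p$ with $m$ critical values is such a cactus. Its points are the critical points of $P$, and $\operatorname{ind}g_i$ counts the zeros of $P'$ over the $i$-th critical value. Two polynomials are *topologically equivalent* if they differ by orientation-preserving homeomorphisms of the source and the target. By a theorem of Zdravkovska [13], this happens exactly when their cacti are related by the braid moves
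$$(\dots,a,b,\dots)\longmapsto(\dots,b,\,b^{-1}ab,\dots),\tag{1}$$
their inverses, and a renaming of the sheets. By Ritt [10], $P$ is indecomposable exactly when its cactus is primitive.

Bóna, Bousquet, Labelle and Leroux [1] counted the cacti with a given passport, extending Goulden and Jackson [4]. They were motivated by the classification of polynomials, and recorded the enumeration of the braid orbits as an open problem. Our aim is to solve this problem for primitive cacti in the following range.

**Theorem 1.** *Let $2\le\sigma\le M$ be integers. Consider a passport in which every color moves at most $M$ sheets, and at least $512\,M\sigma^{12}$ colors move at most $\sigma$ sheets. Then the primitive cacti with this passport form exactly one braid orbit.*

**Corollary 2.** *Consider a passport of degree $p$ with $m$ colors and largest index $\mu$. Suppose that*
$$\text{(i)}\quad \mu\le \tfrac13\,p^{1/14}\qquad\text{or}\qquad\text{(ii)}\quad \mu\le 2^{-37}\,m^{13}/p^{12}.$$
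*Then the indecomposable polynomials with this passport form exactly one topological type.*

By (i), the indecomposable polynomials are classified for all but finitely many passports with a given bound on the indices. By (ii), for any $\varepsilon>0$, it suffices to have $\varepsilon p$ critical values, none of index more than $2^{-37}\varepsilon^{13}p$.

Indecomposability cannot be omitted. Let $Q$ have degree $m+1$ and $m$ distinct critical values, and let $a$ be a noncritical point over one of them. Then $Q(z^2+a)$ has all indices equal to 2 or 3. For large $m$, Corollary 2 gives a second, indecomposable, type with the same passport.

The case where all critical values are simple goes back to Lüroth, Clebsch and Hurwitz. Khovanskii and Zdravkovska [6] showed that the passport determines the orbit when sufficiently few critical points share their value with another one, in particular when $m$ is at least about $3p/4$; see also [7, Chapter 5]. Related transitivity theorems, in which all but one or two of the factors are transpositions or single cycles, are due to Wajnryb [12], Liu and Osserman [8] and Ripoll [9]. El Marraki, Hanusse, Zipperer and Zvonkin [3] computed the orbits up to degree 9, and Jones and Zvonkin [5] treated the three exceptional monodromy groups. Vladimirov [11] recently settled an infinite family with three critical values. The orbits are interpreted as components of strata in [2]. We know of no earlier general classification for passports in which every critical value is shared by several critical points.

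The difficulty in that case is that a move (1) acts simultaneously at all the places where two colors meet. Section 2 sets up the moves. In Section 3 we construct a *probe*, a large set of colors that meet only at certain common sheets. In Section 4 we make the probe travel along the cactus, and deduce from primitivity that it can be given a single common sheet. In Section 5 we use it to move leaves, and prove Theorem 1. The last section contains the consequences and describes what remains open. The use of permutations with small overlap to obtain local operations is in the tradition of Jordan and Bochert.

## 2 Moves on cacti

### 2.1 Crossings and blocks

Permutations act on the right, and $a^h=h^{-1}ah$. Colors keep their names when their order changes, and the same letter denotes a color and its current permutation. Auxiliary cacti may have trivial colors. To *attach* a point at a sheet $x$ is to add a cycle consisting of $x$ and new sheets.

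Two adjacent colors $(a,b)$ can *cross* in two ways:

- they become $(b,a^b)$, and we say that $a$ *yields*;
- they become $(b^{a^{-1}},a)$, and we say that $b$ yields.

The color that does not yield is unchanged. So is every point disjoint from its support.

Cacti related by crossings and renaming are *equivalent*, written $\sim$. The *cyclic shift* from $(g_1,\dots,g_m)$ to $(g_2,\dots,g_m,g_1)$ is an equivalence: let $g_1$ cross the other colors, which yield, and rename the sheets by $g_1$.

A *block* is a set $A$ of consecutive colors. Its *components* are the orbits of the group it generates. Each component is a cactus, on which the product $g_A$ of the block is a full cycle. Crossings inside $A$ preserve the components and act on each separately. They have no effect on a component in which at most one color is nontrivial. We use three operations.

- To *rotate* $A$ is to conjugate all its colors by a power of $g_A$. This is a power of the full twist, so it is a product of crossings inside $A$.
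- To *discard* a color from $A$ is to move it to the right end of $A$, letting it yield at each crossing, and then leave it out of the block. The other colors are unchanged.
- To *merge* $A$ is to replace it by the single color $g_A$. Crossings of the merged cactus lift to the original one, and conjugate the colors of $A$ simultaneously.

**Lemma 3.** *Let $A$ be a block at the left end, $F$ a component of $A$ with more than one sheet, and $w\notin A$ a nontrivial color. By crossings, we can bring $w$ next to $A$ so that it moves a sheet of $F$. The colors of $A$ only undergo a simultaneous conjugation, which preserves $F$.*

**Proof:** Merge $A$, so that $F$ is a point. Let $d$ be the least number of points on a path from a sheet of $F$ to the support of $w$. Suppose $d\ge1$. Let $u_1,\dots,u_d$ be the points of a shortest path, and $x$ the sheet at which it enters $u_d$. By minimality, $w$ fixes all sheets of $F,u_1,\dots,u_{d-1}$.

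Let $g$ be the color of $u_d$. Move $w$ next to $g$, the colors crossed yielding. This does not require crossing $A$. The component of $\{g,w\}$ containing $u_d$ also contains a point of $w$, so we can rotate this block until $w$ moves $x$. Neither step changes $F,u_1,\dots,u_{d-1}$. Hence $d$ has decreased.

When $d=0$, move $w$ next to $A$, the colors crossed yielding. ∎

### 2.2 Stars and thin cacti

A cactus is *thin* if each color has exactly one point. It is a *star* if, moreover, all points contain one sheet $x$, the *center*. The other sheets are *tips*. List the tips of color $z$ in the order $x^z,x^{z^2},\dots$. The product of a star is then the cycle
$$(x,\ \text{tips of the first color},\ \text{tips of the second color},\ \dots).\tag{2}$$

Part (b) of the next lemma is known [6, 8]. We include the short proof.

**Lemma 4.** *(a) Given nontrivial colors $z_1,\dots,z_k$ of a cactus, there is an equivalent cactus in which they form a block, in this order, and all move a common sheet.*

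*(b) Two thin cacti on the same sheets, with the same product and the same length for each color, are related by crossings. The orders of their colors may differ.*

**Proof:** (a) Shift $z_1$ to the left end. Suppose that $A=\{z_1,\dots,z_i\}$ has a common moved sheet, lying in the component $F$. By Lemma 3, we may assume that $z_{i+1}$ comes next and moves a sheet of $F$. Rotate $A$ to bring the common sheet there.

(b) By (a), both cacti are equivalent to stars with the same order of colors, and these differ only by a renaming. Crossings commute with renaming, so one cactus is obtained from the other by crossings followed by a renaming. This renaming commutes with the common product. It is therefore a power of that cycle, that is, a rotation. ∎

Suppose that the components of a block that involve at least two colors are isomorphic thin cacti on all its colors. By Lemma 4(b), we can replace them simultaneously by any other thin form with the same product and lengths, in any order of the colors, changing nothing else. We call this *refactoring* the block. In particular, we can make these components stars with a prescribed center.

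## 3 Probes

From now on, fix a passport as in Theorem 1. A color is *small* if it moves at most $\sigma$ sheets, and *big* otherwise. Let $N\ge512M\sigma^{12}$ be the number of small colors.

A *probe* is a block $Z$ of at least two small colors, together with a nonempty set $H$ of sheets, the *centers*, such that:

1. the supports of any two colors of $Z$ intersect exactly in $H$;
2. no point of a color of $Z$ contains two centers.

The points of $Z$ through a center are its *spikes*. They form $t=|H|$ disjoint stars, so $t\le\sigma/2$. Every other point of $Z$ is a component of $Z$ by itself.

The probe is *uniform* if all spikes of the same color have the same length. It is *pendant* if it is uniform and each tip is moved by no color of the cactus other than its own. These properties pass to sub-blocks. The colors of a uniform probe can be reordered by refactoring, and this preserves pendancy.

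### 3.1 Existence

**Lemma 5.** *Every cactus is equivalent to one having a probe with at least $8\sigma^9$ colors.*

**Proof:** By Lemma 4(a), we may assume that the $N$ small colors form a block and move a common sheet. The *degree* of a sheet is the number of colors of the current block that move it. A sheet is *shared* if its degree is at least 2, and *full* if all colors of the block move it.

*Step 1.* Call a sheet heavy if its initial degree exceeds $2\sigma$. There are fewer than $N/2$ heavy sheets. Since the cactus is a tree, fewer than $N/2$ colors have a point containing two heavy sheets. Discard these colors.

Each remaining color has a non-heavy sheet in common with fewer than $2\sigma^2$ others. A greedy choice gives $N_1\ge N/(4\sigma^2)$ colors, no two of which have a non-heavy sheet in common. Discard the rest. Now:

$(*)$ each point of the block contains at most one shared sheet.

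*Step 2.* Let $\Phi$ be the sum of $\max(0,\deg y-4\sigma)$ over the non-full sheets $y$. Initially $\Phi\le\sigma N_1$.

Suppose that a non-full sheet $x$ has degree more than $8\sigma$. There are adjacent colors $v,w$ in the block such that $v$ moves $x$ and $w$ does not. Let them cross, $v$ yielding, and discard $w$. By $(*)$, wherever $v$ met $w$, it has been displaced to a sheet that no other color of the block moves. Thus $(*)$ persists, $v$ still moves $x$, and $v$ fixes every sheet that was full.

On one side of $v$ there are at least $4\sigma$ colors moving $x$. Move $v$ in that direction, the colors crossed yielding, until it has crossed exactly $4\sigma$ of them. Then discard $v$.

At each shared sheet $y$ moved by $v$, this transfers the crossed colors to $y^{v^{\pm1}}$, a sheet that only $v$ moved. Hence $(*)$ persists and full sheets stay full. The other shared sheets can only lose colors or split in two. The sheet $x$ splits into two sheets of degree at least $4\sigma$, so $\Phi$ drops by more than $4\sigma$.

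This operation costs two colors, and can be performed fewer than $N_1/4$ times.

*Step 3.* At the end, at least $N_1/2$ colors remain, and every non-full sheet has degree at most $8\sigma$. A second greedy choice gives at least $N_1/(16\sigma^2)$ colors, any two of which meet only in the full sheets. After we discard the others, they form a probe by $(*)$. Their number is at least $N/(64\sigma^4)\ge8\sigma^9$. ∎

### 3.2 Reducing the number of centers

A *marker* for a probe $Z$ is a color $w$, placed immediately to the left of $Z$, with two properties. The sheets moved both by $w$ and by a color of $Z$ form a nonempty proper subset $S$ of $H$. No point of $w$ contains two centers.

**Lemma 6.** *If a probe with $q\ge4$ colors and $t$ centers has a marker, then some equivalent cactus has a probe with $\lfloor q/2\rfloor$ colors and at most $t/2$ centers. If the first probe is pendant, the second can be taken pendant.*

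**Proof:** Call a star *marked* if its center lies in $S$. We first show that any pure braid $\beta$ on $Z$ can be applied to the unmarked stars alone, leaving everything else unchanged.

It suffices to treat the standard generator associated with two colors $z,z'$, where $z$ is to the left of $z'$. This generator moves $z$ next to $z'$, the colors crossed yielding, rotates $\{z,z'\}$ by one step, and undoes the crossings.

Modify it as follows. First let $w$ cross the colors of $Z$ up to and including $z$, these colors yielding. Then bring $z$ next to $z'$ as before, rotate the pair, and undo all the crossings.

On a component of $Z\cup\{w\}$ in which $w$ is trivial, the effect is that of the original generator. In a marked star with center $x$, the first step moves the spike of $z$ from $x$ to $x^{w^{-1}}$. It is then disjoint from the spike of $z'$. The rotation does nothing there, so the whole sequence does nothing there. This proves the assertion.

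Applying $\beta^{-1}$ to the unmarked stars and then $\beta$ to all stars, we can also apply $\beta$ to the marked stars alone. So we may apply $\beta$ to the larger of the two classes of stars, and leave the smaller class unchanged.

In general, let $\beta$ rotate each of the consecutive pairs $(z_1,z_2),(z_3,z_4),\dots$ by one step. In a star, the spike of $z_{2i-1}$ then leaves the center and stays within the two old spikes of its pair. The first colors of the pairs therefore meet only at the centers of the unchanged stars. Discard the other colors.

If $Z$ is pendant, choose $\beta$ differently. There is a thin cactus with the given lengths in which the first $\lfloor q/2\rfloor$ colors are pairwise disjoint: make a star of the other colors, and attach each of the first colors at a tip of a different point of this star. By Lemma 4(b), a pure braid $\beta$ carries the stars of $Z$ to this shape. The first $\lfloor q/2\rfloor$ colors then form the required probe. It is pendant, since its stars have not changed. ∎

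**Lemma 7.** *Every cactus is equivalent to one having a uniform probe with at least $8\sigma^7$ colors.*

**Proof:** Consider a probe with $q\ge16$ colors. If its first $\lceil q/3\rceil$ colors form a uniform probe, we stop. Otherwise one of them, $z$, has spikes of different lengths. Let $w$ be the next color, and rotate $\{z,w\}$ by $r$ steps.

Take a center at which the two spikes have lengths $e_z,e_w$. By (2), as $r$ varies, this center is alternately moved by $w$ for $e_w$ consecutive values and fixed by $w$ for $e_z-1$ consecutive values. These patterns are not the same for all centers. Hence, for some $r$, the color $w$ is a marker for the colors of the probe to its right.

Lemma 6 now gives a probe with at least $q/4$ colors and at most half as many centers. Starting from Lemma 5, this can happen at most $\log_2(\sigma/2)$ times. We end with a uniform probe of at least $\frac13\cdot\frac4{\sigma^2}\cdot8\sigma^9$ colors. ∎

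### 3.3 Pendant probes

**Lemma 8.** *Let $2\le k\le8\sigma^5$. Let $Y$ be any $k$ colors of a uniform probe with at least $k\sigma^2$ colors. There is an equivalent cactus in which:*

1. *$Y$ is a pendant probe with the same number of centers;*
2. *no sheet is moved both by a color of $Y$ and by a big color;*
3. *the order of the colors is $Y$, then the other small colors, then the big colors.*

**Proof:** Reorder the probe so that $Y$ comes first. Let $A$ consist of its first $k\sigma^2$ colors, and shift $A$ to the left end. Let $J$ be the set of sheets moved by $Y$, and $I\subset J$ the set of tips of its spikes. Then $|J|\le k\sigma$.

We add the other colors to $A$ one at a time, the small ones first. The colors already in $A$ will only undergo simultaneous conjugations, which carry $I$ and $J$ along. Before adding a color $g$, we bring it next to $A$ and rotate $A$ by a uniformly random amount. Each sheet of $J$ is then uniformly distributed on its component.

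Suppose $g$ is small. Each sheet of $I$ lies in a component with more than $k\sigma^2$ sheets. The expected number of sheets of $I$ moved by $g$ is thus less than 1, and we choose a rotation for which this number is zero.

We also use the small colors to enlarge the components. As long as a sheet of $J$ lies in a component with at most $Mk\sigma$ sheets, we bring in the next small color by Lemma 3, so that it meets this component. The component then grows. This requires at most $Mk^2\sigma^2$ colors. They are available, since $k\sigma^2+Mk^2\sigma^2\le128M\sigma^{12}$.

When the big colors are added, every sheet of $J$ therefore lies in a component with more than $Mk\sigma$ sheets. The same expectation argument gives, for each big color, a rotation for which it fixes all of $J$. ∎

## 4 Moving a pendant probe

### 4.1 One step along the cactus

Let $R$ be a cactus whose colors begin with a block $Y$. Assume that the colors of $Y$ have pairwise disjoint supports in $R$, and that at least $2\sigma+2$ of them are small. These colors commute, so the product $c$ of $R$ does not depend on their order. Fix a length $e_z\ge2$ for each $z\in Y$.

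Let $X$ be a nonempty set of at most $\sigma$ sheets of $R$. A color of $Y$ is *free at $X$* if it fixes every sheet of $X$. At most $|X|$ colors of $Y$ are not free.

Order $Y$ so that its first color $b$ is free at $X$. At each $x\in X$, attach a point of color $b$ and length $e_b$. Call its sheet $x^{b^{-1}}$ the *hub*. At the hub, attach a point of length $e_z$ for every other color $z\in Y$. Denote the resulting cactus by $R(X)$.

If all colors of $Y$ are free at $X$, refactoring $Y$ shows that
$$R(X)\ \sim\ R\text{ with all the new points attached directly at the sheets of }X.\tag{3}$$
In particular, a cactus with a sufficiently large pendant probe is equivalent to $R(H)$, where $R$ is obtained by deleting the spikes and their tips.

**Theorem 9.** *The class of $R(X)$ does not depend on the chosen order of $Y$, and $R(X)\sim R(X^c)$.*

**Proof:** The colors after $b$ can be reordered by refactoring $Y\setminus\{b\}$. Suppose that the second color $a$ is also free at $X$. Refactor $\{b,a\}$ into stars centered at the hubs, with order $(a,b)$. The product of the two new points still sends the hub to $x$. By (2), $x$ is now the first tip of color $a$. This proves the first assertion.

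For the second, choose a small color $b$ free at $X$. Write $c=bK$ in $R$, so that $X^c=X^K$. Choose a small color $a\ne b$ in $Y$ that is free at $X^c$ and whose support in $R$ is disjoint from that of $b^K$. At most $2\sigma+1$ colors are excluded, so this is possible.

Take the order $(b,a,W,G)$, where $W$ is the rest of $Y$ and $G$ consists of the colors outside $Y$. We use the same letters for the products of these blocks. We make four moves, and describe them at one $x\in X$, with hub $h$.

*First move.* Rotate $Y\setminus\{b\}$ by one step. This changes only the new points. Those of colors other than $b$ now form a star with center $h'=h^{aW}$.

*Second move.* Let $b$ cross all other colors, yielding, and shift it back to the left end. The old points of color $b$ are conjugated by $K$. The new point of color $b$ now contains $h'$ in place of $h$, and $x'=x^c$ in place of $x$. It sends $h'$ to $x'$.

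*Third move.* By the choice of $a$, the two new points of colors $b$ and $a$ form a component of $\{b,a\}$, and each old point of these colors is a component by itself. The product $ba$ sends $h'$ to $x'$. By (2), we can rotate $\{b,a\}$ so that $h'$ becomes the last tip of color $b$ and $x'$ the first tip of color $a$. Let $o$ be the new common sheet of these two points. Then $o^a=x'$.

*Fourth move.* Shift $b$ to the right end, and let it cross $G$ and $W$ leftwards, yielding. The old part of $b$ becomes
$$b^{K(WG)^{-1}}=b^a=b,$$
where the calculation takes place in $R$. So $R$ is restored. The new point of color $b$ keeps the sheet $o$, and its sheet $h'$ is replaced by another sheet of the star formed by the new points of $W$.

The order is now $(a,b,W,G)$. The new point of color $a$ is attached to $R$ at $x'$. The other new points form a thin component of $Y\setminus\{a\}$, which meets that point only in $o$. Refactoring these components into stars centered at $o$ gives $R(X^c)$. ∎

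### 4.2 The use of primitivity

**Proposition 10.** *Suppose that a primitive cactus has a pendant probe $Z$ with $q\ge10\sigma$ colors and $t\ge2$ centers. Then some equivalent cactus has a pendant probe with at least $q/2-4\sigma$ colors and at most $t/2$ centers.*

**Proof:** Shift $Z$ to the left end. Let $R$ be obtained by deleting the spikes and their tips, and let $c$ be its product. Call the sets $H^{c^j}$ *translates*.

*Step 1: a partial overlap.* We find translates $B$ and $X$, and a permutation $g$ that is either a color of $R$ or the identity, such that
$$X^{g^{-1}}\cap B\ \text{ is a nonempty proper subset of }B.\tag{4}$$

Let $i>0$ be least such that $H^{c^i}$ meets $H$. If $H^{c^i}\ne H$, take $B=H$, $X=H^{c^i}$ and $g=1$.

Otherwise the translates partition the sheets of $R$. Suppose that every color of $R$ preserves this partition. Adjoin the sets of corresponding tips, one tip from each star. This gives a nontrivial invariant partition for the original cactus, contrary to primitivity. So some color $g$ does not preserve the partition, which gives (4).

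In both cases we can write $X=B^{c^j}$ with $j\ge1$, where $B^{c^l}$ is disjoint from $B$ for $0<l<j$.

*Step 2: splitting the probe.* By Theorem 9, the cactus is equivalent to $R(B)$. Order $Z$ so that it begins with the set $Z_0$ of its colors that are free at $B$ and different from $g$. This omits at most $t+1$ colors.

Refactor $Z_0$ into stars centered at the sheets of $B$. By (2), the old hubs, which carry the new points of $Z\setminus Z_0$, are tips of the last color of $Z_0$. The other colors of $Z_0$ therefore form a pendant probe with centers $B$. Divide it into its first $2\sigma+2$ colors, $Y_1$, and the rest, $Y_2$.

Let $R^+$ be obtained by deleting the spikes of $Y_1$ and their tips, and let $c^+$ be its product. It consists of $R$ and the same number $\ell$ of extra sheets at each $x\in B$. The cycle $c^+$ agrees with $c$ on the sheets of $R$ outside $B$. From $x\in B$, it runs through the $\ell$ extra sheets at $x$ and then goes to $x^c$. Hence
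$$X=B^{(c^+)^{\ell+j}}.$$
Theorem 9, applied to $Y_1$ and $R^+$, shows that our cactus is equivalent to $R^+(X)$. In this cactus $Y_2$ is still a pendant probe with centers $B$.

*Step 3: a marker.* Choose the first color $w$ of $Y_1$ so that it is free at $X$, and so that the image under $g^{-1}$ of its support in $R$ misses $B$. At most $2t$ colors are excluded.

If $g\ne1$, then $g$ lies to the right of $Y_2$. Shift $w$ to the right end and move it leftwards to $g$, the colors crossed yielding. Let it cross $g$, yielding itself. Then return it to the right end, the colors crossed yielding, and shift it back to the left end. This replaces $w$ by $w^{g^{-1}}$.

In either case, let $w$ then cross the rest of $Y_1$, these colors yielding. It is now next to $Y_2$.

The block $Y_2$ has never been crossed. It is still pendant, because all other colors, and hence their conjugates by one another, fix its tips. The color $w$ meets $B$ exactly in the set (4), through its new points. Each of these points contains only one sheet of $R$.

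Outside $B$, the color $w$ meets at most $\sigma$ colors of $Y_2$. Reorder $Y_2$ to put them last, and leave them out. Then $w$ is a marker for a pendant probe with at least
$$q-(t+1)-1-(2\sigma+2)-\sigma\ \ge\ q-6\sigma$$
colors. Lemma 6 completes the proof. ∎

Let $Z$ be a set of $8\sigma^2$ small colors. A cactus is *good for $Z$* if $Z$ is a pendant probe with one center, and conditions 2 and 3 of Lemma 8 hold for $Z$.

**Corollary 11.** *For every primitive cactus there is a set of at least $8\sigma^4$ small colors with the following property. For any $8\sigma^2$ of them, some equivalent cactus is good for those colors.*

**Proof:** Lemmas 7 and 8 give a pendant probe with $8\sigma^5$ colors. Apply Proposition 10 until there is only one center. This takes at most $\log_2(\sigma/2)$ steps, and each step at worst halves $q+8\sigma$. At least $16\sigma^4-8\sigma\ge8\sigma^4$ colors remain. Now apply Lemma 8 with $k=8\sigma^2$. ∎

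## 5 Transitivity

### 5.1 Moving a leaf

Fix a set $Z$ of $8\sigma^2$ small colors, and the lengths of its spikes. Let $Y$ consist of $5\sigma$ colors of $Z$. Call the other colors of $Z$ *spare*; there are at least $5\sigma^2$ of them.

Fix an order of all colors: $Y$, the spare colors, the other small colors, the big colors. Any good cactus for $Z$ can be put in this order while remaining good. Indeed, we can refactor $Z$, and crossings among the other small colors or among the big colors preserve goodness.

A *trunk* is a cactus in this order with the following two properties.

1. It has the points prescribed by the passport, except that one point, of the fixed length, is omitted for each color of $Y$.
2. No sheet is moved by two colors of $Y$, or by a color of $Y$ and a big color.

By Theorem 9, the class of $R(\{y\})$ is the same for all sheets $y$ of a trunk $R$. Denote it by $[R]$. By (3), a good cactus belongs to $[R]$, where $R$ is the trunk obtained by deleting its spikes of colors in $Y$.

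A *leaf* is a point all of whose sheets, except one, are moved by no other color.

**Lemma 12.** *If two trunks $R,R'$ differ by removing a leaf and attaching it elsewhere, then $[R]=[R']$.*

**Proof:** Let the leaf $u$ have color $g$. Let $R$ and $R'$ be obtained from $R_0$ by attaching $u$ at $x$ and at $x'$, respectively.

If $g\notin Y$, move it to the right end, letting it yield. It crosses only colors outside $Y$, so these crossings commute with the construction $R\mapsto R(\{y\})$. The two cacti still differ only in the position of $u$, and we keep the notation.

If $g$ is big, it has crossed only big colors, so it is still disjoint from $Y$. If $g$ is small, it meets at most $\sigma$ colors of $Y$. If $g\in Y$, it meets no other color of $Y$. In every case, the set $Y'$ of colors of $Y\setminus\{g\}$ that are disjoint from $g$ in $R_0$ has at least $4\sigma\ge2\sigma+2$ elements.

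Choose a sheet $y\ne x,x'$ of $R_0$ that is fixed by $Y$. By (3), we may attach all the omitted points of $Y$ at $y$, and order $Y$ freely. Using a cyclic shift if $g\in Y$, arrange that $Y'$ comes first and $g$ last.

Let $R_0^+$ be $R_0$ with the omitted points of $Y\setminus Y'$ attached at $y$. Our representative of $[R]$ consists of $R_0^+$, the leaf $u$ at $x$, and a pendant probe $Y'$ at $y$.

By Theorem 9 and (3), we can move this probe to the sheet $x^{g^{-1}}$ of $u$. Shift $g$ to the left end. The result is exactly $R_0^+(\{x\})$ for the block $\{g\}\cup Y'$, with first color $g$ and with $e_g$ the length of $u$. The colors of this block are pairwise disjoint in $R_0^+$.

In the same way, $[R']$ contains $R_0^+(\{x'\})$. These two cacti are equivalent by Theorem 9. ∎

### 5.2 Rebuilding the trunk

Call a trunk *prepared* if it contains a star of the spare colors, with the fixed lengths, whose tips are moved by no other color. Call these tips *reserved*, and the other sheets *ordinary*. The trunk of a good cactus is prepared.

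**Lemma 13.** *Any two prepared trunks are connected by a sequence of trunks, each obtained from the previous one by moving a leaf.*

**Proof:** Put $L=M+5\sigma^2+2$. Suppose first that the trunks $R,R'$ have a common subtree $D$ that contains the spare star and has at least $L$ ordinary sheets. We modify $R$ and enlarge $D$ until $D=R'$. Throughout, only points of colors in $Y$ will be attached at reserved tips.

Let $u'$ be a point of $R'$ outside $D$ that meets $D$ in a sheet $x$. This sheet is ordinary. The current trunk has a point $u$ outside $D$ with the same color and length as $u'$. Consider $u$, the points outside $D$ that contain $x$, and all points lying beyond these as seen from $D$. Remove them one at a time, the farthest from $D$ first, so that each is a leaf when removed. Reattach each one at once, as follows.

- A point whose color is in $Y$ goes to an unoccupied reserved tip. There are fewer than $5\sigma^2$ such points, so a tip is available.
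- Any other point goes to an ordinary sheet of $D$, different from $x$, that is fixed by its own color and by $Y$. At most $M+5\sigma^2+1$ sheets are excluded.

All intermediate cacti are trunks. At the end, $u$ is a leaf and the only points through $x$ belong to $D$. Move $u$ to $x$, which is allowed because $R'$ is a trunk, and add it to $D$. Repeating this proves the special case.

In general, choose subtrees $D\subset R$ and $D'\subset R'$, each consisting of the spare star and at most $L$ further points, and each with at least $L$ ordinary sheets. Choose $L$ small colors outside $Z$ that occur in neither. Attach one point of each of these colors at the center of the spare star, and call the resulting star $D''$.

The tree $D\cup D''$ extends to a prepared trunk $R_1$. First attach the remaining points of $Y$ at distinct tips of the $L$ new points. Then attach each remaining point at a tip of these $L$ points that is fixed by its own color and by $Y$. The counts above show that this is possible. Similarly, $D'\cup D''$ extends to a prepared trunk $R_2$.

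The special case connects $R$ to $R_1$, then $R_1$ to $R_2$, and finally $R_2$ to $R'$. ∎

Lemmas 12 and 13 yield the following.

**Corollary 14.** *Two cacti that are good for the same set $Z$, with the same spike lengths, are equivalent.* ∎

### 5.3 Proof of Theorem 1

Let $\kappa,\kappa'$ be primitive cacti with the given passport. By Corollary 11, we may assume that they are good for disjoint sets $Z$ and $Z'$.

We construct a third cactus $\kappa_0$. Form a star from the spikes of $Z$ and $Z'$, with their lengths in $\kappa$ and $\kappa'$, together with one point of each of $M+16\sigma^3+1$ further small colors. Attach the remaining points of $Z\cup Z'$ at distinct tips of these further points. Attach every other point at such a tip that is fixed by its own color and by $Z\cup Z'$. This is possible because $Z\cup Z'$ moves at most $16\sigma^3$ sheets. Order the colors as $Z$, $Z'$, the other small colors, the big colors.

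The cactus $\kappa_0$ is good for $Z$. Moreover $Z\cup Z'$ is a pendant probe, and refactoring it into the order $(Z',Z)$ gives a cactus that is good for $Z'$. By Corollary 14,
$$\kappa\sim\kappa_0\sim\kappa'.$$

It remains to show that a primitive cactus exists. The construction of $\kappa_0$ works for any choice of colors and spikes, so there is a good cactus. Consider an invariant partition of its sheets, and suppose that the class $C$ of the center contains another sheet $y$.

At most one color of the probe moves $y$. So two colors $z,z'$ of the probe fix $y$, preserve $C$, and have their spikes inside $C$. Every color of the cactus fixes a tip of $z$ or a tip of $z'$, and therefore preserves $C$. Thus $C$ contains all sheets, and the cactus is primitive. ∎

## 6 Consequences and remaining cases

### 6.1 Proof of Corollary 2

A permutation moves at most twice as many sheets as its index.

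In case (i), take $\sigma=M=2\mu$. All colors are small. Since $p\ge3^{14}\mu^{14}$,
$$m\ge(p-1)/\mu\ge2^{22}\mu^{13}=512M\sigma^{12}.$$

In case (ii), take $\sigma=\lfloor4p/m\rfloor$ and $M=8\mu$. Then $\sigma\le M$, because $\mu\ge(p-1)/m$. More than half of the colors have index less than $2p/m$, and these are small. Finally,
$$512M\sigma^{12}\le2^{36}\mu\,(p/m)^{12}\le m/2.$$

In both cases Theorem 1 applies, and the theorems of Zdravkovska and Ritt translate it to polynomials. ∎

### 6.2 Enumeration

Let $n_{ij}$ be the number of vertices of color $i$ and degree $j$, and put $n_i=\sum_jn_{ij}$. Rooted cacti correspond to tuples whose product is a fixed $p$-cycle. Our equivalences preserve the names of the colors, and a renaming that preserves the product is a rotation. When $p$ is prime, every cactus is primitive. The formula of Goulden and Jackson [4], also derived in [1], thus gives the size of an orbit.

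**Corollary 15.** *If $p$ is prime and the passport satisfies the hypothesis of Theorem 1, then the pure braid group acts transitively on the*
$$p^{m-1}\prod_{i=1}^m\frac{(n_i-1)!}{\prod_jn_{ij}!}$$
*rooted $m$-ary cacti with this passport.* ∎

### 6.3 What remains open

Theorem 1 does not solve the classification problem in full. It says nothing about a bounded number of critical values, where some exceptions are unavoidable [3, 5]. It does not cover a color that carries a large fraction of the ramification; Lemma 8 is the main obstacle there. Nor does it classify the decomposable polynomials with a given passport. We have made no attempt to optimize the constants or the exponents.

## References

[1] M. Bóna, M. Bousquet, G. Labelle and P. Leroux, Enumeration of $m$-ary cacti, *Adv. Appl. Math.* 24 (2000), 22–56.

[2] T. Douvropoulos, Lyashko–Looijenga morphisms and primitive factorizations of Coxeter elements, arXiv:1808.10395.

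[3] M. El Marraki, N. Hanusse, J. Zipperer and A. Zvonkin, Cacti, braids and complex polynomials, *Sém. Lothar. Combin.* 37 (1996).

[4] I. P. Goulden and D. M. Jackson, The combinatorial relationship between trees, cacti and certain connection coefficients for the symmetric group, *European J. Combin.* 13 (1992), 357–365.

[5] G. A. Jones and A. K. Zvonkin, Orbits of braid groups on cacti, *Mosc. Math. J.* 2 (2002), 127–160.

[6] A. G. Khovanskii and S. Zdravkovska, Branched covers of $S^2$ and braid groups, *J. Knot Theory Ramifications* 5 (1996), 55–75.

[7] S. K. Lando and A. K. Zvonkin, *Graphs on Surfaces and Their Applications*, Springer, 2004.

[8] F. Liu and B. Osserman, The irreducibility of certain pure-cycle Hurwitz spaces, arXiv:math/0609118.

[9] V. Ripoll, Orbites d'Hurwitz des factorisations primitives d'un élément de Coxeter, arXiv:0903.3604.

[10] J. F. Ritt, Prime and composite polynomials, *Trans. Amer. Math. Soc.* 23 (1922), 51–66.

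[11] L. Vladimirov, Topological classification of univariate sparse polynomials via tropical geometry, arXiv:2610.15550.

[12] B. Wajnryb, Orbits of Hurwitz action for coverings of a sphere with two special fibers, *Indag. Math.* 7 (1996), 549–558.

[13] S. Zdravkovska, The topological classification of polynomial mappings, *Uspekhi Mat. Nauk* 25:4 (1970), 179–180.
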